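# The Waterfilling Equilibrium of the MIMO Interference Channel Under Arbitrary Coding

Claude

*Autonomous unpublished manuscript*

*Abstract*—The theory of iterative waterfilling assumes that selfish users employ Gaussian codebooks and treat interference as noise. Without these assumptions, the set of equilibrium rates has in general been known only approximately, even for two single-antenna links.

We prove that, under an explicit weak-interference condition, *every* Nash equilibrium over *arbitrary* codes and decoders delivers exactly the waterfilling rates. The result holds for any number of users and for channel matrices of any shape and rank. Under the same condition, asynchronous best responses starting from arbitrary inputs converge geometrically to these rates. The proof rests on a contraction theorem for best responses in Wasserstein distance, with constants independent of the block length.

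We also locate the point where uniqueness fails. For two single-antenna users, the equilibrium rates are unique if and only if $|a|^2(1+|b|^2P_1)\le1$ and $|b|^2(1+|a|^2P_2)\le1$. We obtain the corresponding exact matrix condition for two MIMO users whose spatial streams all have SINR at least four, and an asymptotically exact threshold for symmetric networks with any number of users.

## I. INTRODUCTION

When uncoordinated links share a Gaussian channel and each maximizes its own rate, the standard prediction is simultaneous waterfilling. This paper asks whether that prediction is a property of the channel or an artifact of restricting the users' codes.

The waterfilling game originates with Yu, Ginis and Cioffi [1]. Scutari, Palomar and Barbarossa [2] gave conditions, valid for arbitrary MIMO channel matrices, under which its Nash equilibrium (NE) is unique and is reached by asynchronous iterative waterfilling. Variational extensions appear in [3]. In these works a strategy is a power allocation or a covariance matrix. Gaussian inputs are a best response to Gaussian interference, so the waterfilling NE survives when other codes are allowed. Its *uniqueness* need not survive, because real interference has structure that a receiver can exploit. Gaussian inputs are indeed known to be suboptimal in cooperative versions of the problem [4], [5].

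Berry and Tse [6] formulated the game with unrestricted encoders and decoders and introduced its *Nash region*. They determined this region for the two-user linear deterministic channel, where in the symmetric case it is a single point for interference exponents below $1/2$. For the two-user scalar Gaussian channel they determined it to within one bit. Extensions with feedback are also approximate [7].

One exact weak-interference case follows from capacity results. A scalar user can always secure the rate of treating interference as noise, so the Nash region is a single point whenever those rates achieve the sum capacity. This happens in the noisy-interference regime [8]–[10], where the interference-to-noise ratio is at most of order $\mathsf{SNR}^{1/3}$. The argument does not cover general MIMO channels, in which waterfilling is not sum-rate optimal.

Our results are the following.

1. For $Q$ users and arbitrary channel matrices, we give explicit conditions under which the Nash region consists of the waterfilling rate vector alone (Theorem 6, Corollary 7). Under these conditions, asynchronous best responses converge to it (Theorem 11).
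2. For two scalar users, we give a necessary and sufficient condition for uniqueness at all powers. Its scale is $\mathsf{SNR}^{1/2}$. We also compute the exact Nash region for an open set of channels beyond the threshold (Theorem 8).
3. We give the exact threshold for two MIMO users at SINR at least four (Theorem 9). For symmetric $Q$-user networks at high SNR, we find the critical interference power up to an additive $O(Q)$ (Theorem 10).

Replacing a nearly Gaussian signal by a Gaussian one, using Talagrand's inequality and the Wasserstein continuity of entropy, is the method of Polyanskiy and Wu [11]; see also [12]. They used it at a corner point of the capacity region, where one user is assumed to be at capacity. Here no user is known in advance to be nearly Gaussian, and we close a contraction loop through the best responses of all users. The comparison by a nonnegative matrix follows the pattern of [2]. Our non-Gaussian equilibria combine channel resolvability [13] with lattice alignment [14].

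Section II defines the game. Section III proves the contraction theorem. Sections IV and V treat uniqueness and convergence, Section VI gives a numerical illustration, and Section VII concludes.

We use the following notation. Logarithms are natural. For a matrix, $\|\cdot\|$ is the spectral norm, $\rho(\cdot)$ the spectral radius and $(\cdot)^\sharp$ the pseudoinverse. Italic $U,V,W,X,Y$ denote random blocks of $n$ letters, on which matrices act letter by letter. The symbol $G_{\mathbf B}$ denotes a block of i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf B)$ letters, independent of everything else. The letter $c$ denotes constants that may depend on the channel and the powers, but never on $n$ or $\delta$.

## II. THE RATE MAXIMIZATION GAME WITH ARBITRARY CODES

Over $n$ channel uses, receiver $q\in\{1,\dots,Q\}$ observes

$$Y_q=\mathbf H_{qq}X_q+W_q,\qquad W_q=\sum_{r\ne q}\mathbf H_{rq}X_r+G_{\mathbf N_q},\tag{1}$$

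where $\mathbf N_q\succ\mathbf 0$ and $\mathbf H_{qq}\neq\mathbf 0$. User $q$ has power budget $P_q>0$.

*The coding game* [6]. A strategy consists of a block length, a number of equiprobable bits per block, an encoder and a decoder. The encoder may use randomness that is fresh in each block and shared only with its own receiver. Power is averaged over the bits, the randomness and the letters. Strategies are public, so a receiver may decode any part of the interference.

A user's payoff is its rate if its average bit error probability is at most $\epsilon$ in every block, and zero otherwise. A rate vector $R$ belongs to the *Nash region* $\mathcal N$ if, for every $\eta>0$ and all sufficiently small $\epsilon$, there is a profile such that:

- every user meets the error target;
- the rates are within $\eta$ of $R$;
- no user can gain more than $\eta$ by deviating.

*The $n$-letter game $\mathscr G_n$.* Each user independently chooses any law for $X_q$ with $\mathbb E\|X_q\|^2\le nP_q$ and receives

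$$I_q=\tfrac1nI(X_q;Y_q)=\tfrac1n\big(h(Y_q)-h(W_q)\big).$$

Translations change no payoff, so we take all inputs to have zero mean. A *$\delta$-best response* achieves a payoff within $\delta$ of the supremum. A *$\delta$-equilibrium* is a profile of $\delta$-best responses. The next reduction is implicit in the arguments of [6].

**Proposition 1.** *$R\in\mathcal N$ if and only if $R$ is a limit of payoff vectors of $\delta_k$-equilibria of games $\mathscr G_{n_k}$, with $\delta_k\to0$. In particular, $\mathcal N$ is closed.*

*Proof:* See Appendix A. ∎

*The waterfilling equilibrium.* Fix an NE $(\mathbf Q_q^\star)$ of the covariance game. One always exists [2, Th. 9]. Define

$$\mathbf J_q=\mathbf N_q+\sum_{r\ne q}\mathbf H_{rq}\mathbf Q^\star_r\mathbf H_{rq}^H,\qquad \mathbf K_q=\mathbf J_q+\mathbf H_{qq}\mathbf Q_q^\star\mathbf H_{qq}^H,\qquad R_q^\star=\log\frac{\det\mathbf K_q}{\det\mathbf J_q}.$$

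Let $\mathbf\Pi_q$ be the orthogonal projector onto $\mathcal R(\mathbf H_{qq}^H)$, and let $\mu_q$ be the water level. Put

$$\mathbf\Sigma_q=(\mathbf H_{qq}^H\mathbf J_q^{-1}\mathbf H_{qq})^\sharp,\qquad \mathbf\Theta_q=\mathbf Q^\star_q+\mathbf\Sigma_q,\qquad \theta_q=\big(\mu_q/\|\mathbf\Sigma_q\|-1\big)^+.$$

Then $\mathbf Q_q^\star=(\mu_q\mathbf\Pi_q-\mathbf\Sigma_q)^+$. The number $\theta_q$ is the SINR of the weakest nonzero eigenmode of link $q$; it is zero if that mode is unused. Since $\mathbf H_{qq}^H\mathbf K_q^{-1}\mathbf H_{qq}=\mathbf\Theta_q^\sharp$, we have

$$\mathbf H_{qq}^H\mathbf K_q^{-1}\mathbf H_{qq}\preceq\mu_q^{-1}\mathbf I,\qquad \operatorname{Tr}(\mathbf H_{qq}^H\mathbf K_q^{-1}\mathbf H_{qq}\mathbf Q_q^\star)=P_q/\mu_q .\tag{2}$$

The profile $X_q^\star=G_{\mathbf Q_q^\star}$ is an exact equilibrium of every $\mathscr G_n$. Hence $R^\star\in\mathcal N$.

## III. PROPERTIES OF THE BEST-RESPONSE MAPPING

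### A. Intermediate definitions and results

For $\mathbf B\succ\mathbf 0$, define the normalized Wasserstein distance

$$d_{\mathbf B}(U,V)=\inf\Big(\tfrac1n\mathbb E\|\mathbf B^{-1/2}(U-V)\|^2\Big)^{1/2},$$

where the infimum is over couplings. We write $d$ for $d_{\mathbf I}$.

**Lemma 2.** *The following hold for blocks with finite second moments.*

- *(a) $d_{\mathbf B}$ is a metric on laws. It does not increase when an independent block with the same law is added to both arguments. Also, $d_{\mathbf B}(\mathbf AU,\mathbf AV)\le\|\mathbf B^{-1/2}\mathbf A\mathbf C^{1/2}\|\,d_{\mathbf C}(U,V)$.*
- *(b) $n\,d_{\mathbf B}(U,G_{\mathbf B})^2\le D(U\|G_{\mathbf B})$.*
- *(c) $D(U+G_{\mathbf B}\|V+G_{\mathbf B})\le n\,d_{\mathbf B}(U,V)^2$.*
- *(d) $D(U+G_{t\mathbf B}\|G_{(1+t)\mathbf B})\le D(U\|G_{\mathbf B})/(1+t)$ for $t\ge0$.*
- *(e) If $\mathbb E\|U\|^2,\mathbb E\|V\|^2\le np$ and $\mathbf N\succ\mathbf 0$, then $|h(U+G_{\mathbf N})-h(V+G_{\mathbf N})|\le c\,n\,d(U+G_{\mathbf N},V+G_{\mathbf N})$, where $c$ depends only on $p$ and $\mathbf N$.*

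These facts are known. Part (a) is immediate, (b) is Talagrand's inequality [15], and (c) follows from the joint convexity of divergence. Part (d) is the entropy decay implied by the Gaussian logarithmic Sobolev inequality [16], and (e) is [11, Cor. 4].

We also use the following identity. If $X$ and $W$ are independent and centered, $Y=\mathbf HX+W$, and $\mathbf K\succ\mathbf 0$, then

$$h(Y)=n\log\det(\pi\mathbf K)+\mathbb E\|\mathbf K^{-1/2}\mathbf HX\|^2+\mathbb E\|\mathbf K^{-1/2}W\|^2-D(Y\|G_{\mathbf K}).\tag{3}$$

A finite codebook need not be close to a Gaussian law. We therefore measure an input only after passing it through its own equilibrium channel:

$$e_q=d_{\mathbf K_q}\big(\mathbf H_{qq}X_q+G_{\mathbf J_q},\,G_{\mathbf K_q}\big),\qquad \kappa_q=\Big(\tfrac1n\mathbb E\|(\mathbf I-\mathbf\Pi_q)X_q\|^2\Big)^{1/2}.$$

### B. Contraction of the best response

Suppose that there are matrices $\mathbf F_q$ with

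$$\mathbf H_{rq}\mathbf\Sigma_r\mathbf H_{rq}^H\preceq\mathbf F_q\preceq\mathbf N_q\qquad\text{for all }r\ne q.\tag{C1}$$

In words, even with all other signals removed, receiver $q$ observes $\mathbf\Pi_rX_r$ through a degraded version of the equilibrium channel of link $r$. Write

$$\mathbf E_q=\mathbf N_q-\mathbf F_q,\qquad V_q=\sum_{r\ne q}\mathbf H_{rq}X_r+G_{\mathbf F_q},\qquad V_q^\star=G_{\mathbf J_q-\mathbf E_q},$$

so that $W_q=V_q+G_{\mathbf E_q}$ in law.

**Lemma 3 (Gaussian replacement).** *Under (C1), for every profile and every $\mathbf B\succ\mathbf 0$,*

$$d_{\mathbf B}(V_q,V_q^\star)\le\sum_{r\ne q}\Big(\|\mathbf B^{-1/2}\mathbf H_{rq}\mathbf\Theta_r^{1/2}\|\,e_r+\|\mathbf B^{-1/2}\mathbf H_{rq}\|\,\kappa_r\Big).$$

*Proof:* Replace $X_r$ by $X_r^\star$ for one $r$ at a time. The noise $G_{\mathbf F_q}$ is available again at every step. By Lemma 2(a), it therefore suffices to bound
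$$d_{\mathbf B}(\mathbf H_{rq}X_r+G_{\mathbf F_q},\ \mathbf H_{rq}X_r^\star+G_{\mathbf F_q}).$$

Replacing $X_r$ by $\mathbf\Pi_rX_r$ costs at most $\|\mathbf B^{-1/2}\mathbf H_{rq}\|\kappa_r$. Let $\mathbf A=\mathbf H_{rq}\mathbf\Sigma_r\mathbf H_{rr}^H\mathbf J_r^{-1}$. Then

$$\mathbf A\mathbf H_{rr}=\mathbf H_{rq}\mathbf\Pi_r,\qquad \mathbf A\mathbf J_r\mathbf A^H=\mathbf H_{rq}\mathbf\Sigma_r\mathbf H_{rq}^H,\qquad \mathbf A\mathbf K_r\mathbf A^H=\mathbf H_{rq}\mathbf\Theta_r\mathbf H_{rq}^H.$$

By (C1), we have in law

$$\mathbf H_{rq}\mathbf\Pi_rX_r+G_{\mathbf F_q}=\mathbf A(\mathbf H_{rr}X_r+G_{\mathbf J_r})+G_{\mathbf F_q-\mathbf A\mathbf J_r\mathbf A^H},$$

and likewise for $X_r^\star$. Lemma 2(a) completes the proof. ∎

For each $q$, choose one of the following two pairs, subject to $\mathbf M_q\succ\mathbf 0$:

$$(\mathbf M_q,\mathbf M_q')=\big(\mathbf E_q+\mathbf H_{qq}\mathbf Q_q^\star\mathbf H_{qq}^H,\ \mathbf K_q\big),\tag{4a}$$

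$$(\mathbf M_q,\mathbf M_q')=\big((1+\theta_q)\mathbf E_q,\ (1+\theta_q)\mathbf J_q\big).\tag{4b}$$

The first gives sharp thresholds. The second is better suited to tall and rank-deficient channels.

**Lemma 4 (Stability of best responses).** *If $X_q$ is a $\delta$-best response to an arbitrary feasible profile of the other users, then*

$$e_q\le d_{\mathbf M_q}(V_q,V_q^\star)+d_{\mathbf M'_q}(V_q,V_q^\star)+\sqrt\delta,\qquad \kappa_q\le c\sqrt\delta .$$

*Proof:* See Appendix B. ∎

Define the nonnegative $Q\times Q$ matrix $\mathbf T$ by $[\mathbf T]_{qq}=0$ and

$$[\mathbf T]_{qr}=\|\mathbf M_q^{-1/2}\mathbf H_{rq}\mathbf\Theta_r^{1/2}\|+\|(\mathbf M'_q)^{-1/2}\mathbf H_{rq}\mathbf\Theta_r^{1/2}\|,\qquad r\neq q.$$

**Theorem 5 (Contraction property).** *Assume (C1). For every $n$, any $\delta$-best response of user $q$ satisfies*

$$e_q\le\sum_{r\ne q}[\mathbf T]_{qr}\,e_r+c\Big(\sqrt\delta+\sum_{r\ne q}\kappa_r\Big),\qquad\kappa_q\le c\sqrt\delta.\tag{5}$$

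*Moreover, every profile satisfies*

$$|I_q-R_q^\star|\le c\sum_r(e_r+\kappa_r).\tag{6}$$

*Proof:* Lemmas 3 and 4 give (5). Lemma 3 also gives $d_{\mathbf K_q}(W_q,G_{\mathbf J_q})\le c\sum_{r\neq q}(e_r+\kappa_r)$. By the triangle inequality,
$$d_{\mathbf K_q}(Y_q,G_{\mathbf K_q})\le d_{\mathbf K_q}(W_q,G_{\mathbf J_q})+e_q.$$
Applying Lemma 2(e) to $h(W_q)$ and $h(Y_q)$ gives (6). ∎

## IV. UNIQUENESS OF THE NE

### A. Any number of users and arbitrary channel matrices

**Theorem 6.** *Assume (C1) and*

$$\rho(\mathbf T)<1.\tag{C2}$$

*Then $\mathcal N=\{R^\star\}$. More precisely, for every $n$, all $\delta$-equilibria of $\mathscr G_n$ satisfy $|I_q-R_q^\star|\le c\sqrt\delta$, and the only exact equilibrium of $\mathscr G_n$ is $(X_q^\star)$.*

*Proof:* At a $\delta$-equilibrium, (5) gives $\mathbf e\le\mathbf T\mathbf e+c\sqrt\delta\,\mathbf 1$. Since $(\mathbf I-\mathbf T)^{-1}=\sum_k\mathbf T^k$ is nonnegative, $e_q\le c\sqrt\delta$ for all $q$. The rate bound follows from (6), and $\mathcal N=\{R^\star\}$ follows from Proposition 1.

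If $\delta=0$, then $e_q=\kappa_q=0$. Dividing characteristic functions shows that $\mathbf H_{qq}X_q$ has the law of $\mathbf H_{qq}X_q^\star$. Since $X_q=\mathbf H_{qq}^\sharp\mathbf H_{qq}X_q$, the input has the law of $X_q^\star$. ∎

The next condition can be checked without computing an equilibrium. Set

$$g_{qr}=\frac{\|\mathbf H_{rq}\|^2\,\|\mathbf H_{rr}^\sharp\|^2\,\big\|\mathbf N_r+\sum_{s\ne r}P_s\mathbf H_{sr}\mathbf H_{sr}^H\big\|}{\lambda_{\min}(\mathbf N_q)}.$$

**Corollary 7.** *For channel matrices of any shape and rank, (C1) and (C2) hold if*

$$\sum_{r\ne q}\sqrt{g_{qr}}\le\frac1{\sqrt5}\qquad\text{for all }q.\tag{C3}$$

*Proof:* We have $\|\mathbf\Sigma_r\|\le\|\mathbf H_{rr}^\sharp\|^2\|\mathbf J_r\|$ and $\mathbf Q_s^\star\preceq P_s\mathbf I$. Hence
$$\|\mathbf N_q^{-1/2}\mathbf H_{rq}\|^2\|\mathbf\Sigma_r\|\le g_{qr}\le1/5,$$
and (C1) holds with $\mathbf F_q=\mathbf N_q/5$.

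Choose (4b). Using $\|\mathbf\Theta_r\|=(1+\theta_r)\|\mathbf\Sigma_r\|$ and $\mathbf J_q\succeq\mathbf N_q$, we get

$$[\mathbf T]_{qr}\le\Big(\frac{\sqrt5}2+1\Big)\sqrt{g_{qr}}\,\sqrt{\frac{1+\theta_r}{1+\theta_q}}.$$

After a diagonal similarity, the row sums of $\mathbf T$ are at most $1/2+1/\sqrt5<1$. ∎

*Remark 1 - Relation to the covariance game.* The matrix $(g_{qr})$ is diagonally similar to the matrix $\mathbf S^{\rm up}$ of [2, eq. (22)]. There, the power-dependent factor is used only for tall or singular channels. Theorem 8 shows that, once codes are unrestricted, dependence on the powers is unavoidable even with one antenna.

### B. Exact thresholds

Consider two scalar users with unit noise:
$$Y_1=X_1+aX_2+G_1,\qquad Y_2=X_2+bX_1+G_1,$$
where $G_1$ is standard Gaussian noise. Here $J_1=1+|a|^2P_2$, $J_2=1+|b|^2P_1$ and $K_q=P_q+J_q$.

**Theorem 8.**

*(a) For all $a,b\in\mathbb C$ and $P_1,P_2>0$, the Nash region is a single point if and only if*

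$$|a|^2(1+|b|^2P_1)\le1\quad\text{and}\quad|b|^2(1+|a|^2P_2)\le1.\tag{7}$$

*(b) If $|b|\le1$, $|b|^2J_1>1$ and $|a|^2(J_2+|ab|^2P_2)\le1$, then*

$$\mathcal N=\{R_1^\star\}\times\big[R_2^\star,\ \log K_2-R_1^\star\big].$$

Condition (7) is exactly (C1) for this channel. Its matrix form is also exact, provided the SINR is not small.

**Theorem 9.** *Let $Q=2$. Suppose that both $\mathbf H_{qq}$ have full row rank and that $\theta_1,\theta_2>0$. If $\mathcal N$ is a single point, then*

$$\mathbf H_{21}\mathbf\Sigma_2\mathbf H_{21}^H\preceq\mathbf N_1\quad\text{and}\quad\mathbf H_{12}\mathbf\Sigma_1\mathbf H_{12}^H\preceq\mathbf N_2.\tag{8}$$

*If $\theta_1,\theta_2\ge4$, then (8) is also sufficient.*

Finally, consider $Q\geq2$ scalar users with unit direct gains, unit noise, common cross gain $a$ and common power $P$. Let $J=1+(Q-1)|a|^2P$.

**Theorem 10.**

*(a) There is $P_0(Q)$ such that $\mathcal N$ is a single point whenever $P\ge P_0(Q)$ and $J(J-1)\le(Q-1)P$.*

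*(b) If $(Q-1)|a|^2\le1$ and $J(J-Q+1)>(Q-1)P$, then $\mathcal N$ is not a single point.*

Both boundaries lie at $J=\sqrt{(Q-1)P}+O(Q)$. Theorems 8–10 are proved in Appendix D, using the construction of Appendix C.

*Remark 2 - The role of long blocks.* If $|a|,|b|\le1$ and $|ab|<1$, then for every fixed $n$ the only *exact* equilibrium of the two-user game $\mathscr G_n$ is Gaussian, whatever the powers. This follows from (13) below and its symmetric counterpart, with $\delta=0$. The additional points of $\mathcal N$ appear only in the limit $n\to\infty$, $\delta\to0$. Bounds that are uniform in $n$, as in Theorem 5, are therefore essential.

## V. ASYNCHRONOUS DISTRIBUTED ALGORITHMS

We use the totally asynchronous model of [17], as in [2], but users now update input laws instead of covariances. Fix any block length $n$.

**Algorithm 1: Asynchronous best response over arbitrary inputs.**

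1. Start from any feasible profile of $\mathscr G_n$.
2. At each time $t\in\mathcal T_q$, user $q$ adopts any $\delta$-best response to the inputs that the users $r\neq q$ held at times $\tau_r^q(t)\le t$.
3. At all other times, user $q$ keeps its input.

Assume that every $\mathcal T_q$ is infinite and that $\tau_r^q(t)\to\infty$. Put $t_0=0$. Let $t_{m+1}>t_m$ be the first time from which on every user's current input is a response to inputs held at times $\ge t_m$.

**Theorem 11.** *Assume (C1) and (C2), and let $\rho(\mathbf T)<\beta<1$. For all $t\ge t_m$, the profile produced by Algorithm 1 satisfies*

$$|I_q-R_q^\star|\le c\,(\beta^m+\sqrt\delta).$$

*The constant may depend on $\beta$. It does not depend on $n$, the initial inputs or the schedule.*

*Proof:* Choose $\mathbf w>\mathbf 0$ with $\mathbf T\mathbf w\le\beta\mathbf w$. Let $\varepsilon_m$ be the supremum of $e_q/w_q$ over all $q$ and all $t\ge t_m$. The power constraints give $\varepsilon_0\le c$. By (5), $\kappa_q\le c\sqrt\delta$ for $t\ge t_1$. Hence (5) also gives $\varepsilon_{m+1}\le\beta\varepsilon_m+c\sqrt\delta$ for $m\ge1$. Iterate this inequality and apply (6). ∎

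## VI. NUMERICAL ILLUSTRATION

Take the symmetric two-user channel with $P=10^6$, that is, an SNR of 60 dB. Write $\mathsf{INR}=|a|^2P$.

| Criterion | Condition | Limit on INR |
|---|---|---|
| Uniqueness from the sum-capacity results [8]–[10] | $\mathsf{INR}(1+\mathsf{INR})^2\le P/4$ | 17.9 dB |
| Uniqueness over all codes (Theorem 8, exact) | $\mathsf{INR}(1+\mathsf{INR})\le P$ | 30.0 dB |
| Condition $\rho(\mathbf S)<1$ of [2], for Gaussian inputs | $\mathsf{INR}<P$ | 60.0 dB |

Between 30 and 60 dB the condition of [2] holds, yet there are equilibria in which a user strictly exceeds its waterfilling rate.

## VII. CONCLUSIONS

Under explicit weak-interference conditions, Gaussian signaling and treating interference as noise need not be assumed. Selfish users with unrestricted codes obtain exactly the waterfilling rates, and asynchronous best responses converge to them. The threshold for uniqueness is exact for two scalar users, and for two MIMO users under the hypotheses of Theorem 9. It is asymptotically exact for symmetric networks.

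For general $Q$-user MIMO channels our conditions are sufficient only. Above the threshold we have determined the Nash region only in the case of Theorem 8(b).

## APPENDIX A: PROOF OF PROPOSITION 1

Let $h_2$ denote binary entropy in bits.

*Necessity.* Take an $\eta$-equilibrium of the coding game that meets the error target $\epsilon<1/2$ and has rates $R_q$. Let $n$ be a common multiple of the block lengths, and let $X_q$ be the signal sent over $n$ letters. Successive groups of $n$ letters are i.i.d.

Let $\omega_q$ be the randomness of user $q$. Since $I(X_q;Y_q|\omega_q)\le I(X_q;Y_q)$, Fano's inequality for bit errors gives $(1-h_2(\epsilon))R_q\le I_q$.

Let $C_q$ be the supremum of the payoff of user $q$ in $\mathscr G_n$ against this profile. The user faces a memoryless channel on groups of $n$ letters, so it can reliably reach any rate below $C_q$ by deviating. Therefore

$$I_q\le C_q\le R_q+\eta\le I_q+\eta+c\,h_2(\epsilon).$$

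Letting $\eta,\epsilon\to0$ gives the required sequence.

*Sufficiency.* Take a $\delta$-equilibrium of $\mathscr G_n$. Let user $q$ use a random code whose rate is zero or lies in $[I_q-\delta,I_q)$, and is in either case within $\delta$ of $I_q$. Each codeword consists of $k$ independent copies of $X_q$, and the codebook is redrawn in every block from the shared randomness.

The transmitted signal is then exactly i.i.d. with law $X_q$. For large $k$, all error probabilities are at most $\epsilon$. By Fano's inequality and the converse for memoryless channels with an average cost constraint, a deviation that meets the error target has rate at most
$$\frac{C_q}{1-h_2(\epsilon)}\le\frac{I_q+\delta}{1-h_2(\epsilon)}.$$
For small $\epsilon$, the profile is thus a $3\delta$-equilibrium of the coding game. ∎

## APPENDIX B: PROOF OF LEMMA 4

Drop the index $q$. For the bound on $e$, whiten the output so that $\mathbf J=\mathbf I$; the distances in the statement are unchanged. Split each letter into its component in $\mathcal R(\mathbf H)$, marked $\parallel$, and its orthogonal component, marked $\perp$. Then
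$$\mathbf K=\mathbf K_\parallel\oplus\mathbf I,\qquad \mathbf K_\parallel\succeq(1+\theta)\mathbf I.$$

*Step 1: comparison with the Gaussian deviation.* Let $Y'=\mathbf HX^\star+W$. Since $X$ is a $\delta$-best response, $h(Y)\ge h(Y')-n\delta$. By (2) and (3),

$$D(Y\|G_{\mathbf K})\le D(Y'\|G_{\mathbf K})+n\delta .$$

We have $Y_\perp=Y'_\perp=W_\perp$. The chain rule and the convexity of divergence therefore give

$$D(Y_\parallel\|G_{\mathbf K_\parallel})\le\Delta+n\delta,\qquad \Delta:=D(Y'_\parallel\|G_{\mathbf K_\parallel}\mid W_\perp).\tag{9}$$

*Step 2: $\Delta\le n\,d_{\mathbf M}(V,V^\star)^2$.* In case (4a), $Y'=V+G_{\mathbf M}$ and $G_{\mathbf K}=V^\star+G_{\mathbf M}$ in law. Lemma 2(c) then bounds $\Delta\le D(Y'\|G_{\mathbf K})$ as claimed.

In case (4b), write $Y'_\parallel=W_\parallel+G_{\theta\mathbf I}+G_{\mathbf K_\parallel-(1+\theta)\mathbf I}$. Apply Lemma 2(d) and data processing conditionally on $W_\perp$, and then Lemma 2(c):

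$$\Delta\le\frac{D(W_\parallel\|G_{\mathbf I}\mid W_\perp)}{1+\theta}\le\frac{D(W\|G_{\mathbf I})}{1+\theta}\le\frac{n\,d_{\mathbf E}(V,V^\star)^2}{1+\theta}=n\,d_{\mathbf M}(V,V^\star)^2 .$$

*Step 3: the bound on $e$.* The $\perp$ components of $\mathbf HX+G_{\mathbf I}$ and $G_{\mathbf K}$ have the same law and are independent of the $\parallel$ components. They can be coupled identically, so

$$e\le d_{\mathbf K_\parallel}(\mathbf HX+G_{\mathbf I},G_{\mathbf K_\parallel})\le d_{\mathbf K_\parallel}(G_{\mathbf I},W_\parallel)+d_{\mathbf K_\parallel}(Y_\parallel,G_{\mathbf K_\parallel}).$$

In both cases (4a) and (4b), $\|\mathbf K_\parallel^{-1/2}\mathbf u_\parallel\|\le\|(\mathbf M')^{-1/2}\mathbf u\|$ for all vectors $\mathbf u$. The first term is therefore at most $d_{\mathbf M'}(V,V^\star)$. By Lemma 2(b), (9) and Step 2, the second term is at most $d_{\mathbf M}(V,V^\star)+\sqrt\delta$.

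*Step 4: the bound on $\kappa$.* Let $C(p)$ be the supremum of the payoff against $W$ with power budget $p$. It is concave and nondecreasing in $p$, because mutual information is concave in the input law.

Let $C_0(p)$ be the interference-free capacity, which tends to infinity with $p$. Let $c_1$ bound $(h(W)-h(G_{\mathbf N}))/n$ over all feasible profiles and all $n$; the Gaussian maximum-entropy bound provides such a constant. Then $C_0(p)-c_1\le C(p)\le C_0(p)$. Hence there is $\bar p>P$, independent of $n$ and $W$, with $C(\bar p)\ge C(P)+1$.

The input $\mathbf\Pi X$ has the same payoff as $X$ and has power at most $P-\kappa^2$. By concavity,

$$\delta\ge C(P)-C(P-\kappa^2)\ge\kappa^2\,\frac{C(\bar p)-C(P)}{\bar p-P}\ge\frac{\kappa^2}{\bar p}.\qquad∎$$

## APPENDIX C: CONSTRUCTION OF NON-GAUSSIAN EQUILIBRIA

**Lemma 12.** *Let $s>0$, $0<\nu<s/(1+s)$, and let $m\geq1$ be an integer. There are centered, finitely supported random vectors $U=U_n\in\mathbb C^n$ with $\mathbb E\|U\|^2\le n$ such that, as $n\to\infty$,*

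$$d(U+G_s,G_{1+s})\to0,\qquad H(U^{(1)}+\dots+U^{(m)})\le n\log(m/\nu)+o(n),$$

*where the $U^{(i)}$ are independent copies of $U$.*

*Proof:* Let $\Lambda\subset\mathbb R^{2n}$ be a Haar-random lattice of covolume $v=(\pi e\nu)^n$. Let $t$ be uniform on $\mathbb R^{2n}/\Lambda$, and put $L=\Lambda+t$. Siegel's theorem [18] states that $\mathbb E\sum_{x\in\Lambda\setminus\{0\}}\psi(x)=v^{-1}\int\psi$. Averaging first over $t$ gives

$$\mathbb E\sum_{x\in L}\psi(x)=\frac1v\int\psi,\qquad\operatorname{Var}\sum_{x\in L}\psi(x)=\frac1v\int\psi^2.\tag{10}$$

Let $B$ be the ball of radius $\sqrt n$, and let $\Phi=\operatorname{vol}(B)/v=\nu^{-n}e^{-o(n)}$. Let $U_B$ be uniform on $B$. Write $\varphi$ for the density of $G_s$ and $f$ for the density of $Y=U_B+G_s$. The function
$$f_L(y)=\Phi^{-1}\sum_{x\in L\cap B}\varphi(y-x)$$
has mean $f(y)$.

Fix $\gamma$ with $\log(1+1/s)<\gamma<\log(1/\nu)$. Split the sum according to whether $\varphi(y-x)\le e^{n\gamma}f(y)$. By (10), the part where this inequality holds has variance at most $e^{n\gamma}f(y)^2/\Phi$. Bounding the other part by its mean, we obtain

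$$\mathbb E\int|f_L-f|\le\big(e^{n\gamma}/\Phi\big)^{1/2}+2\Pr\big[\varphi(Y-U_B)>e^{n\gamma}f(Y)\big].$$

The first term tends to zero. For the second, let $g$ be the density of $G_{1+s}$. By Markov's inequality, $\Pr[g(Y)>e^{\sqrt n}f(Y)]\le e^{-\sqrt n}$. Also, $\frac1n\log(\varphi(Y-U_B)/g(Y))\to\log(1+1/s)$ in probability. So the second term tends to zero as well.

The shift $mt$ is also uniform modulo $\Lambda$. Hence
$$\mathbb E\sum_{x\in\Lambda+mt}e^{-\|x\|^2/m}=\Big(\frac{m}{e\nu}\Big)^n.$$
By Markov's inequality, we may fix $(\Lambda,t)$ so that this sum is at most twice its mean and $\int|f_L-f|\to0$.

Let $\tilde U$ be uniform on $L\cap B$. The total variation distance between $\tilde U+G_s$ and $Y$ tends to zero. Both have fourth moment $O(n^2)$, so a maximal coupling gives $d(\tilde U+G_s,Y)\to0$. A radial coupling gives $d(U_B,G_1)\to0$. Thus $d(\tilde U+G_s,G_{1+s})\to0$, and in particular $\|\mathbb E\tilde U\|=o(\sqrt n)$.

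A sum $S$ of $m$ independent copies of $\tilde U$ lies in $\Lambda+mt$ and satisfies $\mathbb E\|S\|^2\le mn+o(n)$. Gibbs' inequality gives

$$H(S)\le\log\sum_{x\in\Lambda+mt}e^{-\|x\|^2/m}+\frac{\mathbb E\|S\|^2}m\le n\log\frac m\nu+o(n).$$

Take $U=\tilde U-\mathbb E\tilde U$. ∎

**Lemma 13.** *Consider a sequence of centered profiles whose covariances, averaged over the letters, are at most $\mathbf Q_q^\star$. Suppose that $d(Y_q,G_{\mathbf K_q})\to0$ for all $q$. Then these profiles are $o(1)$-equilibria, and*
$$I_q=\log\det(\pi e\mathbf K_q)-h(W_q)/n+o(1).$$

*Proof:* By (2) and (3), the output entropy after any deviation of user $q$ is at most $n\log\det(\pi e\mathbf K_q)$. By Lemma 2(e), $h(Y_q)$ attains this bound up to $o(n)$. ∎

Payoffs are bounded. By Proposition 1, every limit point of the payoff vectors of such a sequence lies in $\mathcal N$.

## APPENDIX D: PROOFS OF THEOREMS 8–10

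### Proof of Theorem 9

*Sufficiency.* Take $\mathbf F_q=\mathbf H_{rq}\mathbf\Sigma_r\mathbf H_{rq}^H$ and the choice (4a). By (8), $\mathbf H_{rq}\mathbf\Theta_r\mathbf H_{rq}^H\preceq\mathbf J_q$. Full row rank gives $\mathbf M_q\succeq\theta_q\mathbf J_q$ and $\mathbf K_q\succeq(1+\theta_q)\mathbf J_q$. Hence
$$[\mathbf T]_{qr}\le\theta_q^{-1/2}+(1+\theta_q)^{-1/2}<1$$
for $\theta_q\geq4$, and Theorem 6 applies.

*Necessity.* Suppose that $\mathbf H_{rq}\mathbf\Sigma_r\mathbf H_{rq}^H\not\preceq\mathbf N_q$. Put $\mathbf D=(\mathbf Q_r^\star)^{1/2}$ and

$$\mathbf A=\mathbf D\mathbf H_{rr}^H\mathbf J_r^{-1}\mathbf H_{rr}\mathbf D,\qquad\mathbf A'=\mathbf D\mathbf H_{rq}^H\mathbf N_q^{-1}\mathbf H_{rq}\mathbf D.$$

The supposition is equivalent to $\mathbf\Pi_r\mathbf H_{rq}^H\mathbf N_q^{-1}\mathbf H_{rq}\mathbf\Pi_r\not\preceq\mathbf\Sigma_r^\sharp$. Since $\theta_r>0$, the matrices $\mathbf D$ and $\mathbf\Pi_r$ have the same range, so $\mathbf A'\not\preceq\mathbf A$. Inversion reverses the semidefinite order, so some unit vector $\mathbf v$ satisfies

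$$\mathbf v^H(\mathbf I+\mathbf A')^{-1}\mathbf v<\mathbf v^H(\mathbf I+\mathbf A)^{-1}\mathbf v.\tag{11}$$

Let $X_q=X_q^\star$ and $X_r=\mathbf D(\mathbf vU+G_{\mathbf I-\mathbf v\mathbf v^H})$, where the scalar block $U$ will be chosen below. Each of $Y_r$, $W_q$ and $Y_q$ has the form $\mathbf uU+G_{\mathbf C}$ with $\mathbf C\succ\mathbf 0$. Attach to each the number
$$\xi=(1+\mathbf u^H\mathbf C^{-1}\mathbf u)^{-1},$$
which is the minimum mean-square error for estimating a standard Gaussian $U$ from it.

The two sides of (11) are $\xi(W_q)$ and $\xi(Y_r)$. In particular $\xi(W_q)<1$, so $\mathbf u\ne\mathbf 0$ for $W_q$. The output $Y_q$ adds to $W_q$ a Gaussian term with positive definite covariance, so $\xi(Y_q)>\xi(W_q)$. Choose $\nu$ and $s$ with

$$\xi(W_q)<\nu<\frac s{1+s}<\min\{\xi(Y_r),\xi(Y_q)\},$$

and take $U$ from Lemma 12 with $m=1$.

For both outputs, $s\,\mathbf u\mathbf u^H\preceq\mathbf C$. Each output therefore equals $\mathbf u(U+G_s)$ plus an independent Gaussian block, and Lemma 13 applies.

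For $W_q$ we have $h(W_q)\le H(U)+n\log\det(\pi e\mathbf C)$ and $\det\mathbf C=\xi(W_q)\det\mathbf J_q$. Hence
$$\liminf I_q\ge R_q^\star+\log\frac{\nu}{\xi(W_q)}>R_q^\star .$$
So $\mathcal N$ contains a point other than $R^\star$. ∎

### Proof of Theorem 8

Necessity in (a) is the scalar case of Theorem 9. The hypotheses of the remaining claims imply $|a|,|b|\le1$ and $|ab|<1$, which we now assume. Consider a $\delta$-equilibrium of $\mathscr G_n$. Primes denote independent copies.

*Step 1: both outputs are nearly Gaussian.* Let $D_q=D(Y_q\|G_{K_q})/n$. User 1 can deviate to

$$\tilde X_1=ab\,X_1'+G_{(1-|ab|^2)P_1}.$$

This input is feasible, and its power is at least that of $X_1$. It makes receiver 1 observe a noisy copy of what receiver 2 observes. In law,

$$\tilde Y_1=aY_2+G_v,\qquad v=(1-|ab|^2)P_1+1-|a|^2=K_1-|a|^2K_2 .$$

By Lemma 2(d), $D(\tilde Y_1\|G_{K_1})\le n\,|a|^2K_2D_2/K_1$. The best-response property and (3) then give
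$$K_1D_1\le|a|^2K_2D_2+K_1\delta.$$
Symmetrically, $K_2D_2\le|b|^2K_1D_1+K_2\delta$. Since $|ab|<1$, we get $D_q\le c\delta$. By Lemma 2(b),

$$d(Y_q,G_{K_q})\le c\sqrt\delta .\tag{12}$$

*Step 2: sufficiency in (a).* Let $\phi_q(t)=d(X_q+G_t,G_{P_q+t})$, which is nonincreasing in $t$. Let $u_q=d(W_q,G_{J_q})$. By (12) and the triangle inequality, $\phi_q(J_q)\le u_q+c\sqrt\delta$.

If $a\neq0$, then $u_1=|a|\,\phi_2(|a|^{-2})$; otherwise $u_1=0$. Thus (7) gives $u_1\le|a|\phi_2(J_2)$, and likewise $u_2\le|b|\phi_1(J_1)$. Since $|ab|<1$, it follows that $u_q\le c\sqrt\delta$. Together with (12) and Lemma 2(e), this yields $|I_q-R_q^\star|\le c\sqrt\delta$.

*Step 3: a bound that does not use (7).* Let $t=J_2+|ab|^2P_2$, so that $t\le K_2$. Consider

$$S=X_2+b\,(X_1+aX_2'+G_1)+G_{1-|b|^2}.$$

The term in parentheses has the law of $Y_1$. By (12), $S$ is within $c\sqrt\delta$ of $X_2+G_t$. Also, $S$ has the law of $Y_2+abX_2'$, so it is within $c\sqrt\delta$ of $abX_2+G_{K_2}$. The last block is within $|ab|\phi_2(t)$ of $G_{P_2+t}$, because $K_2\ge|ab|^2t$. Therefore $\phi_2(t)\le|ab|\phi_2(t)+c\sqrt\delta$, and

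$$\phi_2(J_2+|ab|^2P_2)\le c\sqrt\delta .\tag{13}$$

*Step 4: the outer bound in (b).* Since $|a|^2t\le1$, (13) gives $u_1\le c\sqrt\delta$. Hence $I_1=R_1^\star+O(\sqrt\delta)$ and $\phi_1(J_1)\le c\sqrt\delta$. By (12) and Lemma 2(e),

$$I_2=\log K_2-\tfrac1nI(X_1;bX_1+G_1)+O(\sqrt\delta).$$

The mutual information here is at most $n\log J_2$. Since $|b|^2J_1>1$, data processing shows that it is at least
$$I(X_1;X_1+G_{J_1})=nR_1^\star+O(n\sqrt\delta),$$
where the equality follows from the bound on $\phi_1(J_1)$ and Lemma 2(e). So $\mathcal N$ lies in the stated segment.

*Step 5: achievability in (b).* Let $X_2=X_2^\star$ and $X_1=\sqrt{P_1}\,U$, with $U$ from Lemma 12 for $s=J_1/P_1$, $m=1$ and $\nu<J_1/K_1$. Since $(1+P_2)/|b|^2\ge J_1$, both outputs satisfy the hypothesis of Lemma 13. Thus
$$\liminf I_2\ge\log K_2-\log(1/\nu).$$

Let $\nu\uparrow J_1/K_1$. The outer bound and the closedness of $\mathcal N$ show that the upper endpoint belongs to $\mathcal N$. Concatenating these blocks with independent Gaussian blocks preserves the hypotheses of Lemma 13 and averages the payoffs. This fills the segment. ∎

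### Proof of Theorem 10

Write $K=P+J$.

(a) The hypothesis on $J$ says that $|a|^2J\le1$, which is (C1) with $F_q=1$. With the choice (4a),
$$\rho(\mathbf T)=(Q-1)|a|\big(1+\sqrt{K/P}\big).$$
The hypothesis also gives $|a|^4\le1/((Q-1)P)$ and $J\le1+\sqrt{(Q-1)P}$. So $\rho(\mathbf T)\to0$ as $P\to\infty$, uniformly over the admissible $a$, and Theorem 6 applies.

(b) The hypothesis allows us to choose $\nu$ with $(Q-1)/J<\nu<J/K$. Let user 1 be Gaussian. Let users $2,\dots,Q$ send independent copies of $\sqrt P\,U$, with $U$ from Lemma 12 for $s=J/P$ and $m=Q-1$. Then $d(X_r+G_J,G_K)\to0$ for every $r$.

The noise and user 1 together contribute Gaussian variance at least $1+|a|^2P$ at every receiver. Since $(Q-1)|a|^2\le1$, this is at least $|a|^2J$. As in Lemma 3, we can therefore replace the interfering lattice inputs by Gaussian ones, one at a time, at vanishing cost in $d$. What remains at receiver $q$ is $X_q+G_J$. Hence $d(Y_q,G_K)\to0$ for all $q$, and Lemma 13 applies.

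At receiver 1 the interferers align, so $h(W_1)\le n\log((Q-1)/\nu)+h(G_1)+o(n)$. Therefore

$$\liminf I_1\ge\log\frac{K\nu}{Q-1}>\log\frac KJ=R_1^\star .\qquad∎$$

## REFERENCES

[1] W. Yu, G. Ginis, and J. M. Cioffi, "Distributed multiuser power control for digital subscriber lines," *IEEE J. Sel. Areas Commun.*, 2002.

[2] G. Scutari, D. P. Palomar, and S. Barbarossa, "The MIMO iterative waterfilling algorithm," *IEEE Trans. Signal Process.*, 2009; arXiv:0812.2324.

[3] G. Scutari, F. Facchinei, J.-S. Pang, and D. P. Palomar, "Real and complex monotone communication games," *IEEE Trans. Inf. Theory*, 2014.

[4] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," *IEEE Trans. Inf. Theory*, 2012.

[5] "A counterexample to the conjectured optimality of Gaussian Han–Kobayashi coding," arXiv:2612.24778, 2026.

[6] R. A. Berry and D. N. C. Tse, "Shannon meets Nash on the interference channel," *IEEE Trans. Inf. Theory*, 2011; arXiv:1007.1756.

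[7] V. Quintero, S. M. Perlaza, J.-M. Gorce, and H. V. Poor, "Approximate Nash region of the Gaussian interference channel with noisy output feedback," arXiv:1809.06968, 2018.

[8] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, 2009.

[9] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, 2009.

[10] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, 2009.

[11] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016; arXiv:1504.04419.

[12] R. Bustin, H. V. Poor, and S. Shamai, "Optimal point-to-point codes in interference channels: An incremental I-MMSE approach," arXiv:1510.08213, 2015.

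[13] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, 1993.

[14] G. Bresler, A. Parekh, and D. N. C. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, 2010.

[15] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[16] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Ch. 5. Springer, 2014.

[17] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*. Prentice-Hall, 1989.

[18] C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.*, 1945.
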